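\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Mean Field Games with observed payments]{Mean Field Games with observed payments: well-posedness of the master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
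We study mean field games in which the players observe the payments but not the distribution of the population. Bertucci defined monotone solutions of the associated master equation and obtained a partial uniqueness result. We prove that every monotone solution equals, up to a term independent of the state, the complete information value at the barycenter of the belief. Under strict monotonicity, exactly one monotone solution exists. We then show that this solution need not be the value of the game. For analytic data, the game has an equilibrium for every belief. For smooth strictly monotone data, it may have none, or several.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with Mean Field Games (MFGs) in which the distribution $m$ of the players is unknown. The players share a belief $\mu$, which is a probability measure on the set of distributions. They revise it as they observe the running cost $f(m)$.

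With complete information, the monotonicity condition of Lasry and Lions \cite{LL} makes the equilibrium unique. The value $V(t,x,m)$ is then characterized by the master equation, either as a classical solution \cite{CDLL} or as a monotone solution \cite{B1,B2,CS}. Various departures from complete information have been considered, such as private learning of a parameter \cite{SZ}, an informed major player \cite{BCR} or information that can be bought \cite{DF}.

The model with observed payments is due to Bertucci \cite{B}, whose paper is the closest to ours. He defined monotone solutions of its master equation and proved in \cite[Theorem 3.7]{B} that two of them, $U$ and $U'$, have the same gradient when the belief is a Dirac mass. For a general belief, he obtained that $(U-U')(t,\cdot,\mu)$ has the same integral against all the distributions which produce the observed payment. This gives uniqueness of the gradient when $f$ depends only on the first moment. General uniqueness and existence were left open, and we know of no later progress on them.

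We answer both questions. Writing $\bar\mu=\int m\,\mu(dm)$, we prove in Theorem \ref{thm:uniq} that every monotone solution has the form
\[
U(t,x,\mu)=V(t,x,\bar\mu)+a(t,\mu).
\]
Hence $\nabla_xU$ is unique, for all beliefs and whatever the level sets of $f$. Under strict monotonicity $a=0$, and $V(t,x,\bar\mu)$ is indeed a solution (Theorem \ref{thm:exist}). Examples show that without strictness, $a$ may be undetermined and a solution may fail to exist. The terminal cost has to be monotone as a function of the belief. This is used implicitly in the proof of \cite[Theorem 3.7]{B}, and we show that the statement is false without it.

The formula takes no account of what the players will learn later, so we also compare it with the game itself. For analytic data, we construct for every belief an equilibrium whose value is $\int V(0,x,m)\mu(dm)$ (Theorem \ref{thm:analytic}). For smooth strictly monotone data, we show that the value may differ from the monotone solution, that there may be no equilibrium, and that there may be several (Theorem \ref{thm:game}). These results are in the spirit of the fully revealing equilibria of Radner \cite{R} and of the non-existence example of Kreps \cite{K} for rational expectations.

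The model and the assumptions are given in Section \ref{sec:model}. Sections \ref{sec:uniq} and \ref{sec:exist} treat uniqueness and existence of monotone solutions. Section \ref{sec:game} is devoted to the equilibria of the game.

\section{The model and its master equation}\label{sec:model}
\subsection{Description of the model}
The state of a player evolves in $\T^d=(\R/2\pi\mathbb Z)^d$ according to $dX_t=\alpha_tdt+\sqrt{2\sigma}dW_t$, with $\sigma>0$. If the distribution of the population is $(m_t)_{t\in[0,T]}$, the player pays
\begin{equation}\label{cost}
\int_0^T\big(f(m_t)(X_t)+L(X_t,\alpha_t)\big)dt+U_0(m_T)(X_T),
\end{equation}
where $L(x,\alpha)=\sup_p\{-\alpha\cdot p-H(x,p)\}$. When the players use a feedback $b$, their distribution solves
\begin{equation}\label{FP}
\partial_tm-\sigma\Delta m+\operatorname{div}(bm)=0.
\end{equation}
We write $\cP=\cP(\T^d)$. Sets of probability measures carry the weak topology. Since the function $f(m_t)$ is observed, beliefs belong to
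\[
\cA=\{\mu\in\cP(\cP):\ f\text{ is constant $\mu$-almost everywhere}\}.
\]
This set is compact \cite[Proposition 3.5]{B}, and it contains $\delta_m$ for every $m\in\cP$.

\subsection{Assumptions and notation}
We keep the standing assumptions of \cite{B}.
\begin{itemize}
\item $H$ is smooth, convex in $p$, and $|D_pH|\le R$ for some constant $R$.
\item For some $\beta_0\in(0,1)$, the maps $f:\cP\to\cC^{\beta_0}(\T^d)$ and $U_0:\cP\to\cC^{2,\beta_0}(\T^d)$ are continuous.
\end{itemize}
We fix $\beta\in(0,\beta_0)$. We write $\la\phi,\nu\ra=\int\phi\,d\nu$, and densities are taken with respect to the uniform probability measure. For a belief $\mu$, set
\[
\bar\mu=\int m\,\mu(dm),\qquad \tilde f(\mu)=\int f(m)\mu(dm),\qquad \tilde U_0(\mu)=\int U_0(m)\mu(dm).
\]
For $v,\zeta\in\cC^2(\T^d)$, set
\[
\cN(v)=-\sigma\Delta v+H(\cdot,\nabla v),\qquad \cL_v\zeta=\sigma\Delta\zeta-D_pH(\cdot,\nabla v)\cdot\nabla\zeta .
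\]

A map $G:\cP\to\cC(\T^d)$ is \emph{monotone} if $\la G(m)-G(m'),m-m'\ra\ge0$ for all $m,m'$. As in \cite{B}, it is \emph{strictly monotone} if, moreover, equality implies $G(m)=G(m')$. This does not require injectivity: $m\mapsto g(\la\psi,m\ra)\psi$ is strictly monotone for every non-decreasing $g$. In the same way, $G:\cA\to\cC(\T^d)$ is monotone if $\la G(\mu)-G(\mu'),\bar\mu-\bar\mu'\ra\ge0$, and strictly monotone if, moreover, equality implies $G(\mu)=G(\mu')$. We use two hypotheses.
\begin{itemize}
\item[(M)] $f$ is monotone, and $\tilde U_0$ is monotone on $\cA$.
\item[(S)] $f$ is strictly monotone, and $\tilde U_0$ is strictly monotone on $\cA$.
\end{itemize}
As observed in \cite[Proposition 2.12]{B}, for $\mu,\mu'\in\cA$ we have
\[
\la\tilde f(\mu)-\tilde f(\mu'),\bar\mu-\bar\mu'\ra=\iint\la f(m)-f(m'),m-m'\ra\,\mu(dm)\mu'(dm').
\]
Thus $\tilde f$ is monotone on $\cA$ under (M), and strictly so under (S). The condition on $\tilde U_0$ implies that $U_0$ is (strictly) monotone. The converse holds if $U_0$ is constant on the level sets of $f$, by the same identity. It also holds if $U_0$ is affine, since then $\tilde U_0(\mu)=U_0(\bar\mu)$.

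\subsection{Monotone solutions}
The following is \cite[Definition 3.3]{B}, written in the time of the game instead of the remaining time. We abbreviate $U(t,\cdot,\mu)$ to $U(t,\mu)$.

\begin{Def}\label{def:mon}
A continuous function $U:[0,T]\times\T^d\times\cA\to\R$, of class $\cC^2$ in $x$, is a \emph{monotone solution} if $U(T,\mu)=\tilde U_0(\mu)$ and the following holds. Let $\phi\in\cC^2(\T^d)$, let $\nu$ be a finite signed measure on $\T^d$ and let $\vartheta$ be smooth. If $t_0<T$ and $(t_0,\mu_0)$ minimizes
\begin{equation}\label{test}
(t,\mu)\mapsto\la U(t,\mu)-\phi,\bar\mu-\nu\ra-\vartheta(t)
\end{equation}
on $[t_0,T)\times\cA$, then $v=U(t_0,\mu_0)$ satisfies
\begin{equation}\label{ineq}
-\vartheta'(t_0)+\la\cN(v)-\tilde f(\mu_0),\bar\mu_0-\nu\ra+\la\cL_v(v-\phi),\bar\mu_0\ra\ge0.
\end{equation}
\end{Def}

No bound on the derivatives of $U$ is assumed. In \cite{B} the test measure belongs to $\mathcal M(\mathcal M(\T^d))$, but only its barycenter appears, and this is our $\nu$. We read $\mathcal M$ as the space of finite signed measures, as in \cite{Bbook}. The variant with non-negative test measures is treated in Remark \ref{rem:pos} and Example \ref{ex:pos}.

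\subsection{The case of complete information}
Consider on an interval $[t_0,t_1]$ the system
\begin{equation}\label{mfg}
\partial_su_s=\cN(u_s)-f(m_s),\qquad \frac{d}{ds}\la\zeta,m_s\ra=\la\cL_{u_s}\zeta,m_s\ra\quad\text{for all }\zeta\in\cC^2(\T^d).
\end{equation}
By a solution we mean $u\in\cC([t_0,t_1];\cC^2)\cap\cC^1([t_0,t_1];\cC^0)$ and $m\in\cC([t_0,t_1];\cP)$. The next statement is classical \cite{LL,CDLL}. We recall the argument because no strict convexity is assumed here.

\begin{Prop}\label{prop:V}
Let $\omega\in\cP$.
\begin{enumerate}
\item Let $K\subset\cP$ be a closed set which contains $m_{t_1}$ whenever $m$ solves \eqref{FP} with $m_{t_0}=\omega$ and $|b|\le R$. If $G:K\to\cC^{2,\beta}$ is continuous, then \eqref{mfg} has a solution with $m_{t_0}=\omega$ and $u_{t_1}=G(m_{t_1})$.
\item If $f$ and $U_0$ are monotone, $t_1=T$ and $G=U_0$, this solution is unique and depends continuously on $\omega$. The function $V(t_0,\omega):=u_{t_0}$ is continuous from $[0,T]\times\cP$ to $\cC^{2,\beta}$, and $V(s,m_s)=u_s$ for $s\ge t_0$.
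\end{enumerate}
\end{Prop}
\begin{proof}
Given a continuous $b$ with $|b|\le R$, solve \eqref{FP}, then the equation for $u$, and form $-D_pH(\cdot,\nabla u)$. Duhamel's formula and the smoothing estimates of the heat semigroup bound $u$ in $\cC^{2,\beta}$ and $\partial_su$ in $L^\infty$. The resulting map is continuous and compact, so Schauder's theorem gives (1).

For (2), let $B(q,p)=H(x,q)-H(x,p)-D_pH(x,p)\cdot(q-p)\ge0$. For two solutions, the computation of Lasry and Lions yields $\int\la B(\nabla u_s',\nabla u_s),m_s\ra ds=0$. If $B(q,p)=0$, then $q$ minimizes $B(\cdot,p)$, so $D_pH(x,q)=D_pH(x,p)$. Hence $m$ solves the same linear equation as $m'$. Thus $m=m'$, and then $u=u'$. The bounds above now hold for every exponent smaller than $\beta_0$, so the other claims follow from compactness and uniqueness.
\end{proof}

We call the solution in (2) the \emph{characteristic} issued from $(t_0,\omega)$.

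\section{Uniqueness of monotone solutions}\label{sec:uniq}
The obstacle met in \cite{B} is that $\cA$ is not convex, so a belief can be perturbed in few directions. We leave the belief fixed and perturb instead its barycenter, in the game with complete information. This is enough when $\bar\mu$ has full support. Outside the support we use test measures with a negative atom, which the diffusion allows us to remove after a short time.

\subsection{Testing along solutions of the MFG system}
The next lemma combines the doubling of the time variable used in \cite{B2,B} with a minimization over the position of the negative atom.

\begin{Lemma}\label{lem:main}
Let $U$ be a monotone solution and let $(u,m)$ solve \eqref{mfg} on $[t_0,t_1]\subset[0,T]$. Let $\lambda,\eps\ge0$ and $h\in\cC^2(\T^d)$. Set $\nu_{s,y}=\lambda m_s-\eps\delta_y$, $C_h=\sigma\|\Delta h\|_\infty+R\|\nabla h\|_\infty$ and
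\begin{align*}
W(s)&=\min_{\mu\in\cA,\,y\in\T^d}\big\{\la U(s,\mu)-u_s,\bar\mu-\nu_{s,y}\ra+\eps h(y)\big\},\\
e&=\min_{s\in[t_0,t_1],\,\mu\in\cA,\,y\in\T^d}\la\tilde f(\mu)-f(m_s),\bar\mu-\nu_{s,y}\ra .
\end{align*}
Then $W(t_0)\ge W(t_1)+(t_1-t_0)(e-\eps C_h)$.
\end{Lemma}
\begin{proof}
Fix $k<e-\eps C_h$. For $n\ge1$, let $(t,s,\mu,y)$ minimize the continuous function
\[
\Phi_n(t,s,\mu,y)=\la U(t,\mu)-u_s,\bar\mu-\nu_{s,y}\ra+\eps h(y)-k(t_1-s)+n(t-s)^2
\]
on $[t_0,T]\times[t_0,t_1]\times\cA\times\T^d$. Write $v=U(t,\mu)$ and $\nu=\nu_{s,y}$, and suppose that $t<T$ and $s<t_1$. Definition \ref{def:mon} with $\phi=u_s$ gives
\[
2n(t-s)+\la\cN(v)-\tilde f(\mu),\bar\mu-\nu\ra+\la\cL_v(v-u_s),\bar\mu\ra\ge0.
\]
The right derivative of $\Phi_n$ in $s$ is non-negative, that is
\[
-2n(t-s)+k-\la\cN(u_s)-f(m_s),\bar\mu-\nu\ra-\lambda\la\cL_{u_s}(v-u_s),m_s\ra\ge0.
\]
Let $D=\cN(v)-\cN(u_s)$. Adding the two inequalities, we find
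\[
0\le k-e+\la D+\cL_v(v-u_s),\bar\mu\ra-\lambda\la D+\cL_{u_s}(v-u_s),m_s\ra+\eps D(y).
\]
The convexity of $H$ gives $D+\cL_v(v-u_s)\le0\le D+\cL_{u_s}(v-u_s)$ on $\T^d$. If $\eps>0$, then $y$ minimizes $v-u_s+h$. At this point $\nabla(v-u_s)=-\nabla h$ and $-\Delta(v-u_s)\le\Delta h$, so $D(y)\le C_h$. We obtain $0\le k-e+\eps C_h$, a contradiction.

Hence $t=T$ or $s=t_1$. Since $n(t-s)^2$ is bounded and $s\le t_1\le T$, both $t$ and $s$ tend to $t_1$ as $n\to\infty$. By uniform continuity, $\liminf_n\min\Phi_n\ge W(t_1)$. On the other hand, $\min\Phi_n\le W(t_0)-k(t_1-t_0)$. It remains to let $k$ increase to $e-\eps C_h$.
\end{proof}

\subsection{The general uniqueness result}

\begin{Theorem}\label{thm:uniq}
Assume (M) and let $U$ be a monotone solution. There is a continuous function $a:[0,T]\times\cA\to\R$ such that
\[
U(t,x,\mu)=V(t,x,\bar\mu)+a(t,\mu)\qquad\text{on }[0,T]\times\T^d\times\cA .
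\]
In particular, all monotone solutions have the same gradient in $x$. If (S) holds, then $a=0$.
\end{Theorem}
\begin{proof}
By continuity, it is enough to fix $t_0<T$ and $\mu_0\in\cA$ and to study $w=U(t_0,\mu_0)-V(t_0,\bar\mu_0)$.

\emph{Step 1: $w\le\la w,\bar\mu_0\ra$.} Apply Lemma \ref{lem:main} on $[t,T]$ to the characteristic issued from $(t,\omega)$, with $\lambda=1$ and $\eps=0$. By (M), $e\ge0$ and $W(T)\ge0$. Therefore
\begin{equation}\label{cross}
\la U(t,\mu)-V(t,\omega),\bar\mu-\omega\ra\ge0\qquad\text{for all }t\in[0,T],\ \mu\in\cA,\ \omega\in\cP.
\end{equation}
We now use Minty's argument \cite{M}, see also \cite[Lemma 1.1]{CS}. Take $(t,\mu)=(t_0,\mu_0)$ and $\omega=(1-\theta)\bar\mu_0+\theta\delta_x$, divide by $\theta$ and let $\theta\to0$. This gives $w(x)\le\la w,\bar\mu_0\ra$.

\emph{Step 2: $w\ge\la w,\bar\mu_0\ra$.} Fix $y_0\in\T^d$ and $\gamma>0$. The functions $U(t,\mu)-V(t,\omega)$ form a compact subset $\mathcal K$ of $\cC(\T^d)$. Choose a ball centered at $y_0$ on which each of them oscillates by at most $\gamma$, and let $\eta$ be the uniform probability density on this ball. Choose a smooth $h\ge0$ with $h(y_0)=0$ and $h\ge2\sup_{\zeta\in\mathcal K}\|\zeta\|_\infty$ outside the ball. Then
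\begin{equation}\label{smear}
\zeta(y)+h(y)\ge\la\zeta,\eta\ra-\gamma\qquad\text{for all }\zeta\in\mathcal K,\ y\in\T^d.
\end{equation}

Let $t_1\in(t_0,T)$. By the Gaussian lower bound on fundamental solutions \cite{Ar}, there is $c>0$ such that $m_{t_1}\ge c$ for every solution of \eqref{FP} with $m_{t_0}\in\cP$ and $|b|\le R$. Choose $0<\eps\le\min(t_1-t_0,\,c/\|\eta\|_\infty)$. Then $Jm:=(1+\eps)m-\eps\eta$ belongs to $\cP$ whenever $m\in\cP$ and $m\ge c$. Proposition \ref{prop:V} (1) provides a solution of \eqref{mfg} on $[t_0,t_1]$ with
\[
m_{t_0}=\bar\mu_0,\qquad u_{t_1}=V(t_1,Jm_{t_1}).
\]
We apply Lemma \ref{lem:main} to it, with $\lambda=1+\eps$. By \eqref{smear} and \eqref{cross},
\[
W(t_1)\ge\min_{\mu\in\cA}\la U(t_1,\mu)-V(t_1,Jm_{t_1}),\bar\mu-Jm_{t_1}\ra-\eps\gamma\ge-\eps\gamma .
\]
Since $\bar\mu-\nu_{s,y}=\bar\mu-m_s+\eps(\delta_y-m_s)$, monotonicity gives $e\ge-4\eps\|f\|_\infty$. Finally, the choice $(\mu,y)=(\mu_0,y_0)$ gives $W(t_0)\le\eps\la U(t_0,\mu_0)-u_{t_0},\delta_{y_0}-\bar\mu_0\ra$. After division by $\eps$, the lemma yields
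\[
\la U(t_0,\mu_0)-u_{t_0},\delta_{y_0}-\bar\mu_0\ra\ge-\gamma-(t_1-t_0)(4\|f\|_\infty+C_h).
\]
Let $t_1\to t_0$, with $\gamma$, $h$ and $\eta$ fixed. The drifts are bounded and $\eps\to0$, so $Jm_{t_1}\to\bar\mu_0$. Since $V$ is bounded in $\cC^2$, the comparison principle gives $\|u_{t_0}-u_{t_1}\|_\infty\le C(t_1-t_0)$. Hence $u_{t_0}\to V(t_0,\bar\mu_0)$ uniformly, and $w(y_0)\ge\la w,\bar\mu_0\ra-\gamma$. As $y_0$ and $\gamma$ are arbitrary, $w$ is constant.

\emph{Step 3: $\la w,\bar\mu_0\ra=0$ under (S).} Let $G$ be $f$ or $U_0$. We claim that, as $\theta\to0$,
\begin{equation}\label{small}
\min_{\mu\in\cA,\,m\in\cP}\la\tilde G(\mu)-G(m),\bar\mu-(1+\theta)m\ra\ge-o(|\theta|).
\end{equation}
Indeed, fix $\gamma>0$. Where $\|\tilde G(\mu)-G(m)\|_\infty\le\gamma$, the bracket is at least $-\gamma|\theta|$. On the compact set where this norm is at least $\gamma$, the function $\la\tilde G(\mu)-G(m),\bar\mu-m\ra$ has a positive lower bound by (S). There, the bracket is positive for $|\theta|$ small. This proves \eqref{small}.

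Apply Lemma \ref{lem:main} to the characteristic issued from $(t_0,\bar\mu_0)$, with $t_1=T$, $\lambda=1+\theta$ and $\eps=0$. Using \eqref{small} for $e$ and $W(T)$, we get $-\theta\la w,\bar\mu_0\ra\ge W(t_0)\ge-o(|\theta|)$. Both signs of $\theta$ are allowed, so $\la w,\bar\mu_0\ra=0$.
\end{proof}

\begin{Rem}\label{rem:pos}
Step 1 uses only probability test measures. It shows that $w$ is maximal at every point of the support of $\bar\mu_0$. Thus, if Definition \ref{def:mon} is restricted to $\nu\ge0$, we still have
\[
\nabla_xU(t,x,\mu)=\nabla_xV(t,x,\bar\mu)\qquad\text{for all }\mu\in\cA\text{ and }x\in\operatorname{supp}\bar\mu .
\]
The equality extends to every $x$ if some $m$ with full support satisfies $f(m)=\tilde f(\mu)$. Indeed, $w$ is then constant for the beliefs $(1-\theta)\mu+\theta\delta_m\in\cA$, and we let $\theta\to0$.
\end{Rem}

\section{Existence of monotone solutions}\label{sec:exist}
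\subsection{The existence result}

\begin{Theorem}\label{thm:exist}
Assume that $f$ and $U_0$ are monotone and that
\begin{equation}\label{bary}
\tilde f(\mu)=f(\bar\mu)\quad\text{and}\quad\tilde U_0(\mu)=U_0(\bar\mu)\qquad\text{for all }\mu\in\cA .
\end{equation}
Then $U(t,x,\mu)=V(t,x,\bar\mu)$ is a monotone solution. Hypothesis (S) implies \eqref{bary}. Hence, under (S), there exists exactly one monotone solution.
\end{Theorem}
\begin{proof}
The function $U$ is continuous, $\cC^2$ in $x$, and satisfies the terminal condition by \eqref{bary}. We check \eqref{ineq} along characteristics, as is done with complete information in \cite{CS}. Let $(t_0,\mu_0)$ minimize \eqref{test}, and let $(u,m)$ be the characteristic issued from $(t_0,\bar\mu_0)$. Consider
\[
s\mapsto\la u_s-\phi,m_s-\nu\ra-\vartheta(s).
\]
This is the value of \eqref{test} at $(s,\delta_{m_s})$ for $s>t_0$, and at $(t_0,\mu_0)$ for $s=t_0$. Its right derivative at $t_0$ is therefore non-negative. By \eqref{mfg} and the equality $f(\bar\mu_0)=\tilde f(\mu_0)$, this derivative is the left side of \eqref{ineq}.

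The beliefs $\mu$ and $\delta_{\bar\mu}$ have the same barycenter. They thus give equality in the monotonicity inequalities for $\tilde f$ and $\tilde U_0$, so (S) implies \eqref{bary}. Uniqueness is Theorem \ref{thm:uniq}.
\end{proof}

\subsection{Examples on the role of the assumptions}
From now on, all examples have $d=1$ and $\sigma=1$, and $(P_t)$ is the heat semigroup. Set
\[
E(m)=\la\cos,m\ra,\qquad q(\mu)=\int\big(E(m)-E(\bar\mu)\big)^2\mu(dm),\qquad Q(m)=\la\cos^2,m\ra-E(m)^2 .
\]

\begin{Ex}[Failure of uniqueness]\label{ex:nonuniq}
Let $H=0$ and $f=0$, so that $\cA=\cP(\cP)$. Let $U_0(m)=(1+E(m))^2\chi$, with $\chi=\cos$ or $\chi=1$. In both cases $U_0$ is monotone. With $r=e^{t-T}$, define
\[
U(t,\mu)=P_{T-t}\int U_0(P_{T-t}m)\mu(dm)=\big[(1+rE(\bar\mu))^2+r^2q(\mu)\big]P_{T-t}\chi .
\]
Along $\mu_s=(P_{s-t_0})_\#\mu_0$, the pair $(U(s,\mu_s),\bar\mu_s)$ solves \eqref{mfg}. The argument of Theorem \ref{thm:exist} then shows that $U$ is a monotone solution.

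When $\mu$ runs over the beliefs with barycenter $m$, the number $q(\mu)$ runs over $[0,Q(m)]$. Indeed, the upper bound is Jensen's inequality, and the mixtures of $\delta_m$ and $\int\delta_{\delta_x}m(dx)$ give every value. Define $U'$ by replacing $q$ with $q+(1-r)q(Q(\bar\mu)-q)$ in the last formula. This substitution maps $[0,Q(\bar\mu)]\subset[0,1]$ onto itself, and it is the identity at $t=T$. For each $t$, the sets $\{(\bar\mu,U(t,\mu)):\mu\in\cA\}$ and $\{(\bar\mu,U'(t,\mu)):\mu\in\cA\}$ therefore coincide. Since $f=0$, conditions \eqref{test} and \eqref{ineq} only involve these sets. So $U'$ is another monotone solution.

For $\chi=\cos$, the difference $U'-U$ is a multiple of $\cos x$ which does not vanish identically. Thus monotonicity of $U_0$ on $\cP$ is not sufficient, either in Theorem \ref{thm:uniq} or in \cite[Theorem 3.7]{B}. For $\chi=1$, (M) holds, so the function $a$ is not determined by (M) alone.
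\end{Ex}

\begin{Ex}[Failure of existence]\label{ex:nonexist}
Let $Z(m)=\la\sin^2,m\ra$ and
\[
f(m)=U_0(m)=2Z(m)E(m)\cos-E(m)^2\sin^2 .
\]
Then $\la f(m)-f(m'),m-m'\ra=(Z(m)+Z(m'))(E(m)-E(m'))^2$, so (M) holds. The belief $\mu=\frac12(\delta_{\delta_0}+\delta_{\delta_\pi})$ is in $\cA$, and $\tilde U_0(\mu)-U_0(\bar\mu)=-\sin^2$ is not constant. By Theorem \ref{thm:uniq} at $t=T$, there is no monotone solution.
\end{Ex}

\begin{Ex}[Non-negative test measures]\label{ex:pos}
We show that the restriction to the support in Remark \ref{rem:pos} cannot be removed, even under (S). Let $\chi\ge0$ be smooth with zero set $[0,\pi]$, and let $Z(m)=\la\chi,m\ra$. With $F(E,Z)=Z^2(4+E^2)$, take $f=\partial_EF\cos+\partial_ZF\,\chi$ and $U_0=0$. The Hessian of $F$ is positive definite for $|E|\le1$ and $Z>0$, and $\nabla F=0$ when $Z=0$. So $\la f(m)-f(m'),m-m'\ra>0$, unless $m$ and $m'$ have the same $(E,Z)$ or both have $Z=0$. Hence (S) holds, and $q(\mu)Z(\bar\mu)=0$ on $\cA$.

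Set $U'(t,\mu)=V(t,\bar\mu)-(T-t)q(\mu)\chi$ and let $\nu\ge0$. The function \eqref{test} for $U'$ exceeds the one for $V(t,\bar\mu)$ by $(T-t)q(\mu)\la\chi,\nu\ra\ge0$. This excess vanishes when $\mu$ is replaced by $\delta_{\bar\mu}$. Thus a minimum point $(t_0,\mu_0)$ for $U'$ is also one for $V(t,\bar\mu)$, and $q(\mu_0)\la\chi,\nu\ra=0$. Either $q(\mu_0)=0$, or $\chi$ vanishes with its derivatives on the supports of $\bar\mu_0$ and $\nu$. In both cases \eqref{ineq} is the same for the two functions, so it holds for $U'$. Yet their gradients differ at $\mu=\frac12(\delta_{\delta_0}+\delta_{\delta_\pi})\in\cA$ for $t<T$.
\end{Ex}

\section{Nash equilibria of the game}\label{sec:game}
Definition \ref{def:mon} is derived formally in \cite{B}, using a Leibniz rule for the generator of the belief. However, if the belief jumps from $\mu$ to a random $\mu'$ with mean $\mu$, the mean increment of \eqref{test} is
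\[
\la\mathbb E[U(t,\mu')]-U(t,\mu),\bar\mu-\nu\ra+\mathbb E\la U(t,\mu')-U(t,\mu),\bar\mu'-\bar\mu\ra,
\]
and that rule omits the second term. For this reason we now study the game directly.

\subsection{Definition of equilibria}
Let the initial distribution $\omega$ have law $\mu\in\cA$. Given a bounded Borel feedback $b^\omega(t,x)$, let $m^\omega$ solve \eqref{FP} with $m^\omega_0=\omega$. The public information is $\cF_t=\sigma(f(m^\omega_s),\,s\le t)$, completed by the $\mu$-null sets. A player starts from $x$, with a Brownian motion independent of $\omega$. She minimizes the expectation of \eqref{cost} among the controls which are progressively measurable for the filtration generated by $(\cF_t)$ and this Brownian motion. As in \cite{B}, she infers nothing from her initial position.

\begin{Def}
The feedback $b$ is an \emph{equilibrium} if it is $(\cF_t)$-progressively measurable and if, for every $x$, the control $\alpha_t=b^\omega(t,X_t)$ is optimal. Its \emph{value} is the minimal cost, as a function of $x$. Feedbacks which agree almost everywhere are identified.
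\end{Def}

\subsection{Existence for analytic data}

\begin{Theorem}\label{thm:analytic}
Assume that $H$ is real analytic and that $f(m)(x)=F(x,\la\Psi,m\ra)$, with $\Psi\in\cC^\infty(\T^d;\R^k)$ and $F$ real analytic on $\T^d\times\R^k$. Assume that $f$ and $U_0$ are monotone and that $U_0$ is constant on the level sets of $f$. Then, for every $\mu\in\cA$, there is an equilibrium whose value is $\int V(0,\cdot,\omega)\mu(d\omega)$.
\end{Theorem}
\begin{proof}
\emph{Step 1: along a characteristic $(u,m)$ on $[0,T]$, the map $t\mapsto\la\Psi,m_t\ra$ is analytic on $(0,T)$.} We use the parameter method of Angenent \cite{An}, localized as in \cite{EPS}. Applying interior parabolic regularity alternately to the two equations shows that $u$ and $m$ are smooth on $(0,T)\times\T^d$. Moreover $m>0$ there.

Fix $0<t_1<t_0<t_2<T$ and $\xi\in\cC_c^\infty(t_1,t_2)$ with $\xi(t_0)=1$. Let $X$ and $Y$ be the parabolic H\"older spaces $\cC^{1+\beta/2,2+\beta}$ and $\cC^{\beta/2,\beta}$ on $[t_1,t_2]\times\T^d$. Define $\Gamma:\R\times X^2\to Y^2\times\cC^{2,\beta}(\T^d)^2$ by
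\[
\Gamma(\lambda,v,\rho)=\begin{pmatrix}\partial_tv-(1+\lambda\xi')\big(\cN(v)-F(\cdot,\la\Psi,\rho\ra)\big)\\ \partial_t\rho-(1+\lambda\xi')\cL_v^*\rho\\ v_{t_2}-u_{t_2}\\ \rho_{t_1}-m_{t_1}\end{pmatrix}.
\]
This map is analytic, because $Y$ is a Banach algebra on which composition with an analytic function is analytic. Its derivative in $(v,\rho)$ at $(0,u,m)$ is
\[
(v,\rho)\mapsto\big(\partial_tv+\cL_uv+f'(m)\rho,\ \ \partial_t\rho-\cL_u^*\rho-\operatorname{div}(mD^2_pH\nabla v),\ \ v_{t_2},\ \ \rho_{t_1}\big),
\]
where $D^2_pH$ is evaluated at $(x,\nabla u)$. Without the compact term $f'(m)\rho$, this operator is triangular, and it is invertible by Schauder theory. It is therefore Fredholm of index zero.

Let $(v,\rho)$ be in its kernel. Then $\rho_t$ has zero mean, and differentiating $\la v_t,\rho_t\ra$ gives
\[
\int_{t_1}^{t_2}\la f'(m_t)\rho_t,\rho_t\ra+\la D_p^2H\nabla v_t\cdot\nabla v_t,m_t\ra\,dt=0 .
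\]
The first term is non-negative, since $f$ is monotone and $m_t+\theta\rho_t\in\cP$ for small $\theta$. Hence $D^2_pH\nabla v=0$, then $\rho=0$, and then $v=0$. So the derivative is invertible.

By the analytic implicit function theorem, the zeros of $\Gamma$ near $(0,u,m)$ form an analytic curve parametrized by $\lambda$. The pairs $(u,m)(t+\lambda\xi(t),x)$ are such zeros for small $\lambda$. Evaluating at $t_0$, we find that $\lambda\mapsto\la\Psi,m_{t_0+\lambda}\ra$ is analytic near $0$.

\emph{Step 2: construction of the equilibrium.} Let $(u^\omega,m^\omega)$ be the characteristic issued from $(0,\omega)$, and let $t>0$. Suppose that $\omega$ and $\omega'$ give the same payments on $[0,t]$. By Step 1, they give the same payments on $[0,T]$, hence the same terminal cost, and thus $u^\omega=u^{\omega'}$. Both $u^\omega$ and $(f(m^\omega_s))_{s\le t}$ are continuous in $\omega$ on the compact set $\cP$. It follows that the former is a continuous function of the latter, so it is $\cF_t$-measurable.

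The feedback equal to $-D_pH(x,\nabla u^\omega)$ for $t>0$, and to $0$ at $t=0$, is therefore progressively measurable. It generates $m^\omega$. It is optimal even for a player who knows $\omega$, and its cost given $\omega$ is $V(0,x,\omega)$.
\end{proof}

\subsection{Beliefs with two atoms}
Let $\mu=p_1\delta_{\omega_1}+p_2\delta_{\omega_2}\in\cA$, with $p_1,p_2>0$. For $\tau\in[0,T]$, we call \emph{$\tau$-solution} a family $(u,u^1,u^2,m^1,m^2)$, with $m^1,m^2$ continuous on $[0,T]$, which has the following properties.
\begin{itemize}
\item On $[\tau,T]$, $(u^i,m^i)$ is the characteristic issued from $(\tau,m^i_\tau)$.
\item On $[0,\tau]$, $\partial_tu=\cN(u)-\sum_ip_if(m^i_t)$ and $u_\tau=\sum_ip_iu^i_\tau$.
\item On $[0,\tau]$, $m^i$ solves \eqref{FP} with $m^i_0=\omega_i$ and $b=-D_pH(\cdot,\nabla u)$.
\end{itemize}
We denote by $b^i$ the drift of $m^i$.

\begin{Lemma}\label{lem:tau}
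The equilibria are the drifts $(b^1,b^2)$ of the $\tau$-solutions which satisfy
\begin{equation}\label{tau}
\tau=\inf\{t:\ f(m^1_t)\ne f(m^2_t)\},\qquad\text{with }\inf\emptyset=T.
\end{equation}
The value of such an equilibrium is $u(0,\cdot)$.
\end{Lemma}
\begin{proof}
Given a feedback, define $\tau$ by \eqref{tau}. Then $\cF_t$ is trivial for $t\le\tau$, and it determines the index $i$ for $t>\tau$. With the flows $m^i$ fixed, solve the backward equations above. Let $\hat u$ be $u$ before $\tau$ and $u^i$ after. Since $X_\tau$ is independent of $i$, It\^o's formula shows that the expected cost of a control is
\[
u(0,x)+\mathbb E\int_0^T\big(L(X_t,\alpha_t)+\alpha_t\cdot\nabla\hat u_t(X_t)+H(X_t,\nabla\hat u_t(X_t))\big)dt .
\]
The integrand is non-negative, and it vanishes exactly when $\alpha_t=-D_pH(X_t,\nabla\hat u_t(X_t))$. We conclude because, under a bounded feedback, $X_t$ has a positive density for $t>0$, given $i$.
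\end{proof}

\subsection{The game may have no value}

\begin{Theorem}\label{thm:game}
Let $d=1$, $\sigma=T=1$ and $H(p)=\sqrt{1+p^2}-1$. Each of the following occurs for some smooth $f$ and $U_0$ satisfying (S), and some $\mu\in\cA$ with two atoms.
\begin{enumerate}
\item $U_0=0$ and there is exactly one equilibrium, but the gradient of its value differs from $\nabla_xU(0,\cdot,\mu)$, where $U$ is the monotone solution.
\item $U_0=0$ and there is no equilibrium.
\item There are two equilibria whose values have different gradients.
\end{enumerate}
\end{Theorem}
\begin{proof}
All costs will be $O(\kappa)$ in $\cC^1$, where $\kappa>0$ is a small parameter. A solution of $\partial_tv=\cN(v)-\ell_t$ satisfies, for $t\le t'$,
\begin{equation}\label{duhamel}
v_t=P_{t'-t}v_{t'}+\int_t^{t'}P_{s-t}\big(\ell_s-H(\partial_xv_s)\big)ds .
\end{equation}
We have $\|P_t\zeta\|_{\cC^1}\le Ct^{-1/2}\|\zeta\|_\infty$ and $|H(p)|\le\min(|p|,p^2)$. By Gr\"onwall's lemma with a singular kernel, $u$, $u^1$ and $u^2$ are $O(\kappa)$ in $\cC^1$. The term in $H$ then contributes $O(\kappa^2)$ in $\cC^1$ to \eqref{duhamel}. For a fixed smooth $\zeta$,
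\begin{equation}\label{moment}
\frac d{dt}\la\zeta,m^i_t\ra=\la\zeta''+b^i\zeta',m^i_t\ra,\qquad \la\zeta,m^i_t\ra=\la P_t\zeta,\omega_i\ra+O(\kappa),
\end{equation}
with one-sided derivatives at $0$ and $\tau$. All these estimates are uniform in $\tau$. Note also that $H'(p)=p+O(p^3)$.

For (1) and (2), take $p_1=p_2=\frac12$, $U_0=0$ and
\[
f(m)=\kappa\,g(\la\psi,m\ra)\psi,\qquad\psi=\cos x+\cos2x+\cos3x,
\]
with $g$ smooth and non-decreasing. Set $y^i_t=\la\psi,m^i_t\ra$ and $w[\omega]=\int_0^1g(\la P_s\psi,\omega\ra)P_s\psi\,ds$. By \eqref{duhamel} and \eqref{moment}, we have in $\cC^1$, for every $\tau$-solution,
\begin{equation}\label{first}
V(0,\omega)=\kappa w[\omega]+O(\kappa^2),\qquad u(0,\cdot)=\frac\kappa2\big(w[\omega_1]+w[\omega_2]\big)+O(\kappa^2).
\end{equation}
Let $\rho=\frac23(\cos x-\cos2x)$, so that $\la\psi,\rho\ra=0$ and $\la\psi'',\rho\ra=1$.

\medskip
\emph{Proof of (1).} Take $g=\exp$, $\omega_1=1+\rho/2$ and $\omega_2=1-\rho/2$. Then $\mu\in\cA$ and $\bar\mu=1$. For every $\tau$-solution, $\dot y^1_0-\dot y^2_0=1+O(\kappa)$, so the payments separate at once. By Lemma \ref{lem:tau}, the unique $0$-solution is an equilibrium, and it is the only one. By \eqref{first} and Theorem \ref{thm:exist},
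\[
u(0,\cdot)-U(0,\mu)=\kappa\int_0^1\Big(\cosh\frac{e^{-s}-e^{-4s}}6-1\Big)P_s\psi\,ds+O(\kappa^2).
\]
The coefficient of $\cos x$ is positive for small $\kappa$.

\medskip
\emph{Proof of (2).} From now on, $g(y)=e^{-1/y}$ for $y>0$ and $g(y)=0$ for $y\le0$. Let $\omega_*=1+\eps(5\cos x-8\cos2x+3\cos3x)$. The function
\[
s\mapsto\la P_s\psi,\omega_*\ra=\frac\eps2\big(5e^{-s}-8e^{-4s}+3e^{-9s}\big)
\]
vanishes at $0$ with its first derivative, and its second derivative there is positive. Fix $\eps>0$ so small that $\omega_*>0$ and $\la(P_s\psi)'\psi',\omega_*\ra>0$ for all $s\in[0,1]$. This is possible because the last bracket equals $\frac12\sum_{j=1}^3j^2e^{-j^2s}$ when $\eps=0$. Then $I:=\la w[\omega_*]'\psi',\omega_*\ra>0$. Take
\[
\omega_1=\omega_*+\tfrac34\kappa I\rho,\qquad\omega_2=1-\cos x .
\]
Both give the payment $0$, so $\mu\in\cA$. Moreover $w[\omega_1]=w[\omega_*]+O(\kappa)$ in $\cC^1$, and $w[\omega_2]=0$. In every $\tau$-solution, $y^2_t=-\frac12e^{-t}+O(\kappa)<0$, so $f(m^2_t)=0$ for all $t$. Also $y^1_0=0$, and by \eqref{moment} and \eqref{first},
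\[
\dot y^1_0=\tfrac34\kappa I+\la b^1(0^+,\cdot)\psi',\omega_1\ra=
\begin{cases}-\frac14\kappa I+O(\kappa^2)&\text{if }\tau=0,\\[2pt] \phantom{-}\frac14\kappa I+O(\kappa^2)&\text{if }\tau>0.\end{cases}
\]
Let $\kappa$ be small. If $\tau=0$, both payments vanish on an initial interval. If $\tau>0$, they differ at all small positive times. In both cases \eqref{tau} fails.

\medskip
\emph{Proof of (3).} Now let $\psi=-\cos2x$ and
\[
U_0(m)=\kappa E(m)\cos,\qquad f_\theta(m)=\kappa^3g(\la\psi,m\ra-\theta)\psi,
\]
where $\theta>0$ will be chosen below. Since $U_0$ is affine, (S) holds. Take $\omega_i=1+2a_i\cos x$, with $(a_1,a_2)=(\frac12,-\frac14)$ and $(p_1,p_2)=(\frac13,\frac23)$. Then $\sum_ip_ia_i=0$. Along the heat flows $\la\psi,m^i_t\ra=0$, so the payments vanish, and so does the mean terminal cost. Hence, for every $\theta>0$, we have $\mu\in\cA$, and $b=0$ is an equilibrium with $\tau=1$ and value $0$.

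We construct $\theta$ together with a second equilibrium, for which $\tau=\frac12$. Given a continuous drift $b$ on $[0,\tau]\times\T$ with $|b|\le1$, proceed as follows.
\begin{itemize}
\item Solve \eqref{FP} on $[0,\tau]$ from $\omega_i$, and set $\theta=\max_i\la\psi,m^i_\tau\ra$.
\item Continue on $[\tau,1]$ with the characteristics $(u^i,m^i)$ for the costs $f_\theta$ and $U_0$.
\item Solve $\partial_tu=\cN(u)$ on $[0,\tau]$, with $u_\tau=\sum_ip_iu^i_\tau$.
\end{itemize}
As in Proposition \ref{prop:V}, the characteristics depend continuously on $(\theta,m^i_\tau)$, and $b\mapsto-H'(\partial_xu)$ is continuous and compact. Take a fixed point and write $z^i_t=\la\psi,m^i_t\ra$. We have to show that $\theta>0$, that the payments vanish on $[0,\tau]$, and that they differ just after $\tau$. The estimates below are uniform in $\theta$, because $0\le g\le1$.

By \eqref{duhamel} and \eqref{moment}, on $(\tau,1]$ we have
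\[
u^i_t=\kappa a_ie^{t-2}\cos x+O(\kappa^2)\ \text{ in }\cC^1,\qquad b^i=\kappa a_ie^{t-2}\sin x+O(\kappa^2).
\]
Since $\sum_ip_ia_i=0$, it follows that $b=O(\kappa^2)$ on $[0,\tau]$. Next, $\la\sin^2,m^i_t\ra=\frac12+O(\kappa)$, so $Y_t=\sum_ip_iE(m^i_t)$ satisfies $\dot Y=-Y+O(\kappa^2)$ and $Y_0=0$. Hence $\sum_ip_iU_0(m^i_1)=O(\kappa^3)$. Using $\sin^2=\frac12(1+\psi)$, we also have
\[
H(\partial_xu^i_t)=\tfrac14\kappa^2a_i^2e^{2t-4}(1+\psi)+O(\kappa^3).
\]
Averaging \eqref{duhamel} over $i$ gives $\partial_xu_\tau=-c\kappa^2e^{4\tau}\psi'+O(\kappa^3)$, where $c>0$ does not depend on $\kappa$. Therefore
\begin{equation}\label{pooled}
\partial_xu_t=-c\kappa^2e^{4t}\psi'+O(\kappa^3)\qquad\text{on }[0,\tau].
\end{equation}
Since $\la(\psi')^2,m^i_t\ra=2+O(\kappa)$, we get $\dot z^i=-4z^i+2c\kappa^2e^{4t}+O(\kappa^3)$ on $[0,\tau]$, with $z^i_0=0$. Thus
\[
\dot z^i_t=2c\kappa^2\cosh4t+O(\kappa^3)>0\qquad\text{on }[0,\tau].
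\]
So $\theta>0$ and the payments vanish on $[0,\tau]$. In particular, the fixed point is a $\tau$-solution. Finally, $\psi'\sin x=\cos x-\cos3x$, so the right derivatives at $\tau$ are
\[
\dot z^i_{\tau^+}=\kappa a_i^2e^{-2}+O(\kappa^2).
\]
They are positive and distinct. For $t>\tau$ close to $\tau$, we deduce that $\max_iz^i_t>\theta$ and $z^1_t\ne z^2_t$, so the payments differ. Hence \eqref{tau} holds. By \eqref{pooled}, the value of this equilibrium is not constant.
\end{proof}

\subsection{Comments and open questions}
Under (S), the master equation of \cite{B} has exactly one monotone solution. This solution describes players who behave as if the barycenter of their belief were the true distribution. By Theorem \ref{thm:game}, no other notion of solution can represent the value of the game under (S) alone, because this value may not exist or may depend on the equilibrium. In part (3), the expectation of learning is what moves the players, and this motion is what makes the payments informative.

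Two questions are not settled here. Between Theorem \ref{thm:exist} and Example \ref{ex:nonexist}, we have no necessary and sufficient condition for existence under (M) alone. We also do not know whether the equilibrium of Theorem \ref{thm:analytic} is always the only one.

\end{document}
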